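\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,hcentering]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lrar}{\longrightarrow}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of the Barnea--Shelah theorem]{A short proof of the Barnea--Shelah theorem on the abelianization of inverse limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
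Abelianization preserves colimits of groups, but not limits. Barnea and Shelah proved that for a countable directed Mittag-Leffler diagram of groups the comparison map $\Ab(\lim G_t)\to\lim\Ab(G_t)$ is onto with cotorsion kernel, and that for a countable product this kernel has Ulm length at most $\aleph_1$. We give short elementary proofs of both results. Surjectivity and the cotorsion property follow from one lemma, whose proof is that a limit of bijections is a bijection. The bound on the Ulm length comes from the fact that subsets of a countable set cannot strictly decrease $\aleph_1$ times.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Every group $G$ has a largest abelian quotient $\Ab(G)$. The functor $\Ab$ is a left adjoint, so it preserves colimits. For the limit of a diagram of groups $(G_t)_{t\in\cT}$ there is only a comparison map
$$\rho:\Ab(\lim_{t\in\cT}G_t)\lrar\lim_{t\in\cT}\Ab(G_t).$$
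Prompted by a question of Farjoun on the homology of homotopy limits, Barnea and Shelah proved the following two theorems about it \cite[Theorems 0.0.1 and 0.0.5]{BS}. The terms are defined in Section \ref{s:prelim}.

\begin{thm}[see Theorem \ref{t:limit}]\label{t:A}
For every Mittag-Leffler diagram of groups over a countable directed poset, $\rho$ is onto and $\ker(\rho)$ is cotorsion.
\end{thm}

\begin{thm}[see Theorem \ref{t:product}]\label{t:B}
For every sequence of groups $(H_i)_{i\in\NN}$, the map
$$\rho:\Ab(\prod_{i\in\NN}H_i)\lrar\prod_{i\in\NN}\Ab(H_i)$$
is onto, and $\ker(\rho)$ is cotorsion of Ulm length at most $\aleph_1$.
\end{thm}

In this paper we give simpler proofs. The only homological algebra they use is that $\Ext$ can be computed from a free presentation.

In \cite{BS} the two assertions of Theorem \ref{t:A} have different proofs. Surjectivity comes from the six-term exact sequence for the non-abelian $\lim^1$, together with the vanishing of $\lim^1$ on the tower of commutator subgroups. The kernel is then identified with a quotient of the limit of that tower, the subgroup factored out is shown to be dense, and a separate theorem on dense subgroups is applied. The later papers \cite{Akh} and \cite{BIM} rely on these results, and we know of no other proof of Theorem \ref{t:A}.

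We replace all of these steps by one observation.

\begin{lem}[see Lemma \ref{l:key}]
Let $G$ be a tower of groups, let $N_n$ be the kernel of $\lim G\to G_n$, and let $m_0,m_1,\dots$ be integers. Then $(y_n)\mapsto(y_ny_{n+1}^{-m_n})$ is a permutation of the set $\prod_nN_n$.
\end{lem}

The choice $m_n=1$ shows that $\rho$ is onto, and the choice $m_n=n+1$ shows that its kernel is cotorsion. No commutators and no $\lim^1$ enter the argument.

Solving nested equations $y_n=f_ny_{n+1}^{m_n}$ one level at a time is an old device. It goes back to Higman \cite{Hig}, it underlies the characterization of cotorsion groups by Herfort and Hojka \cite[Theorem 3]{HH} (see also \cite{Cor}), and it is how the theorem on dense subgroups is proved in \cite{BS}. The filtration of $\Ab(\lim G)$ that we use appears in Akhtiamov's study of cokernels \cite[Statement 1]{Akh}. The saving here comes from solving the equations in $\lim G$ itself and keeping the information that $y_n\in N_n$. This information gives surjectivity, and it also forces the solutions into $\ker(\rho)$.

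The proof of Theorem \ref{t:B} in \cite{BS} treats one prime at a time. It builds a family of roots indexed by descending sequences of ordinals, proves a partition theorem for such families, and returns from $p$-lengths to the Ulm length through the structure theory of cotorsion groups. We keep its central idea, which is to diagonalize finite chains of roots whose errors have the same commutator lengths. We find these chains by a stabilization argument of the kind familiar from ranks of countable trees. This removes the family of roots, the partition theorem, the primes and the structure theory.

\subsection{Organization of the paper}
Section \ref{s:prelim} contains the definitions and two standard lemmas, with proofs. Theorem \ref{t:A} is proved in Section \ref{s:limits}, and Theorem \ref{t:B} in Section \ref{s:products}.

\subsection{Notations and conventions}
We put $\NN=\{0,1,2,\dots\}$ and identify $\aleph_1$ with the first uncountable ordinal. Abelian groups are written additively. Other groups are written multiplicatively, with unit $e$. Directed posets are nonempty. A diagram $G$ over a poset has a structure map $G_s\to G_t$ for each $s\geq t$, and a \emph{tower} is a diagram over $\NN$.

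\section{Preliminaries}\label{s:prelim}

\subsection{The abelianization functor}
We write $\C(G)$ for the commutator subgroup of $G$, so that $\Ab(G)=G/\C(G)$. If $N$ is normal in $G$, then $\Ab(G/N)$ is the quotient of $\Ab(G)$ by the image of $N$. For $g\in\C(G)$, the \emph{commutator length} $\cl(g)$ is the smallest number of commutators of $G$ with product $g$.

\subsection{The Mittag-Leffler condition}

\begin{define}
A diagram of groups $G$ over a directed poset is \emph{Mittag-Leffler} if, for each $t$, the image of $G_r\to G_t$ is the same for all sufficiently large $r$.
\end{define}

\begin{lem}\label{l:reduce}
The map $\rho$ of a Mittag-Leffler diagram $G$ over a countable directed poset $\cT$ is isomorphic to the map $\rho$ of a tower with surjective structure maps.
\end{lem}

\begin{proof}
Write $\cT=\{s_0,s_1,\dots\}$. Choose $t_0\leq t_1\leq\cdots$ with $t_n\geq s_n$, taking $t_{n+1}$ so large that all $G_r$ with $r\geq t_{n+1}$ have the same image $I_n$ in $G_{t_n}$. Both $I_{n+1}$ and $I_n$ are images of $G_{t_{n+2}}$, so $I_{n+1}$ maps onto $I_n$. Passing to a cofinal chain does not change limits, so it does not change $\rho$. The chain $(t_n)$ is cofinal in $\cT$, and the towers $(G_{t_n})$ and $(I_n)$ are both cofinal in
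\[\cdots\lrar G_{t_2}\lrar I_1\lrar G_{t_1}\lrar I_0\lrar G_{t_0}.\qedhere\]
\end{proof}

\subsection{The Ulm length and cotorsion groups}

\begin{define}
Let $K$ be an abelian group. It is \emph{cotorsion} if $\Ext(\QQ,K)=0$. Its \emph{Ulm subgroups} are
$$K^0=K,\qquad K^{\alpha+1}=\bigcap_{n\geq1}nK^\alpha,\qquad K^\lambda=\bigcap_{\alpha<\lambda}K^\alpha\quad(\lambda\text{ a limit ordinal}).$$
Its \emph{Ulm length} is the least ordinal $\alpha$ with $K^{\alpha+1}=K^\alpha$.
\end{define}

\begin{lem}\label{l:Q}
Let $K$ be an abelian group.
\begin{enumerate}
\item Suppose that for every sequence $(a_n)$ in $K$ there is a sequence $(x_n)$ in $K$ with $x_n-(n+1)x_{n+1}=a_n$ for all $n\in\NN$. Then $K$ is cotorsion.
\item If a sequence $(x_n)$ in $K$ satisfies $x_n=(n+1)x_{n+1}$ for all $n\in\NN$, then $x_0$ belongs to every Ulm subgroup of $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be free abelian on $v_0,v_1,\dots$, and let $W$ be generated by the elements $w_n=v_n-(n+1)v_{n+1}$. The assignment $v_n\mapsto1/n!$ induces a surjection $V/W\to\QQ$. It is injective, because every element of $V/W$ is represented by a multiple of a single $v_n$.

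(1) Given $h:W\to K$, solve the system with $a_n=h(w_n)$. Then $v_n\mapsto x_n$ extends $h$ to $V$. Hence $\Ext(\QQ,K)=\coker\big(\Hom(V,K)\to\Hom(W,K)\big)=0$.

(2) The assignment $v_n\mapsto x_n$ induces a homomorphism $\QQ\to K$. Its image contains $x_0$ and is divisible, so by induction on $\alpha$ it lies in every $K^\alpha$.
\end{proof}

\section{Countable directed limits}\label{s:limits}

Here we prove Theorem \ref{t:A}. For a tower of groups $G$ we put $L=\lim G$, write $\phi_n:L\to G_n$ for the projections, and put $N_n=\ker(\phi_n)$. Thus $N_0\supseteq N_1\supseteq\cdots$.

\begin{lem}\label{l:key}
For any integers $m_0,m_1,\dots$, the following map of sets is a bijection:
$$\partial:\prod_{n\in\NN}N_n\lrar\prod_{n\in\NN}N_n,\qquad(y_n)\longmapsto(y_ny_{n+1}^{-m_n}).$$
\end{lem}

\begin{proof}
The group $\phi_k(N_n)$ is trivial for $n\geq k$. In particular every element of $\lim_k\phi_k(N_n)$ has trivial $n$th coordinate, so $N_n=\lim_k\phi_k(N_n)$. Therefore $\partial$ is the limit of the self-maps $\partial_k$ of $\prod_n\phi_k(N_n)$ given by the same formula. Each $\partial_k$ is bijective: the equation $\partial_k(y)=f$ has exactly one solution, namely $y_n=e$ for $n\geq k$ and $y_n=f_ny_{n+1}^{m_n}$ for $n=k-1,\dots,0$. A limit of bijections is a bijection.
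\end{proof}

\begin{thm}\label{t:limit}
For every Mittag-Leffler diagram of groups $G$ over a countable directed poset, $\rho$ is onto and $\ker(\rho)$ is cotorsion.
\end{thm}

\begin{proof}
By Lemma \ref{l:reduce} we may take $G$ to be a tower of surjections. Then every $\phi_n$ is onto, so $G_n=L/N_n$. Let $A=\Ab(L)$ and let $A_n$ be the image of $N_n$ in $A$. Since $\Ab(G_n)=A/A_n$, the map $\rho$ is the canonical map
$$A\lrar\lim_nA/A_n,$$
and its kernel is $K=\bigcap_nA_n$. Given integers $m_n$ and elements $a_n\in A_n$, we can lift each $a_n$ to $N_n$, apply Lemma \ref{l:key}, and project back to $A$. This produces elements
\begin{equation}\label{e:solve}
x_n\in A_n\quad\text{with}\quad x_n-m_nx_{n+1}=a_n\qquad(n\in\NN).
\end{equation}

\emph{The map $\rho$ is onto.} Let $(b_n+A_n)_n\in\lim_nA/A_n$, so that $b_n-b_{n+1}\in A_n$. Use \eqref{e:solve} with $m_n=1$ and $a_n=b_n-b_{n+1}$. Then $b=b_n-x_n$ does not depend on $n$, and $\rho(b)=(b_n+A_n)_n$.

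\emph{The group $K$ is cotorsion.} Let $(a_n)$ be any sequence in $K$, and use \eqref{e:solve} with $m_n=n+1$. For $k\geq n$, the equations show that $x_n$ is congruent modulo $K$ to a multiple of $x_k$, so $x_n\in K+A_k=A_k$. Hence every $x_n$ lies in $K$, and Lemma \ref{l:Q}(1) applies.
\end{proof}

The next two remarks are not needed for the proofs.

\begin{rem}
The proof that $\bigcap_nA_n$ is cotorsion works for any tower and any abelian quotient $A=L/F$. If $\phi_n(F)=\phi_n(L)$ for all $n$, then $A_n=A$ for all $n$, so $A$ is cotorsion. This recovers the theorem on dense subgroups \cite[Theorem 0.0.4]{BS}.
\end{rem}

\begin{rem}
Barnea and Shelah ask which cotorsion groups occur as $\ker(\rho)$. All of them do. By a theorem of Warfield and Huber \cite{WH}, every cotorsion group is $\lim^1B$ for some tower of abelian groups $B$. That is, it is the cokernel of the endomorphism $\delta$ of $U=\prod_jB_j$ given by $\delta(b)_j=b_j-\beta_j(b_{j+1})$, where the $\beta_j$ are the structure maps. Put $U_n=\prod_{j<n}B_j$. The same formula defines surjections $\delta_n:U_{n+1}\to U_n$. Let
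$$G_n=(U_{n+1}\oplus U_n)\rtimes\ZZ,$$
where $1\in\ZZ$ acts by $(u,v)\mapsto(u,v+\delta_nu)$. The coordinate projections make this a tower of surjections, with $\Ab(G_n)=U_{n+1}\oplus\ZZ$. Its limit is the semidirect product $(U\oplus U)\rtimes\ZZ$ defined in the same way by $\delta$. So $\rho$ is the projection $U\oplus\coker(\delta)\oplus\ZZ\to U\oplus\ZZ$, whose kernel is $\coker(\delta)$.
\end{rem}

\section{Countable products}\label{s:products}

It remains to prove Theorem \ref{t:B}. Given groups $(H_i)_{i\in\NN}$, put
$$P=\prod_{i\in\NN}H_i,\qquad R=\prod_{i\in\NN}\C(H_i),\qquad K=R/\C(P).$$
Then $K$ is the kernel of $\rho:\Ab(P)\to\prod_i\Ab(H_i)$. For $y\in R$ we write $y(i)$ for its $i$th coordinate and $[y]$ for its class in $K$. Commutators in $P$ are computed coordinatewise, and $e$ is a commutator. So for $y\in R$ and $k\in\NN$,
\begin{equation}\label{e:bounded}
y\text{ is a product of $k$ commutators of }P\iff\cl(y(i))\leq k\text{ for all }i.
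\end{equation}

\begin{thm}\label{t:product}
The map $\rho:\Ab(P)\to\prod_i\Ab(H_i)$ is onto, and $K$ is cotorsion of Ulm length at most $\aleph_1$.
\end{thm}

\begin{proof}
As $\Ab$ preserves finite products, Theorem \ref{t:limit} for the tower $G_n=\prod_{i\leq n}H_i$ shows that $\rho$ is onto and $K$ is cotorsion. Now fix $f\in R$ with $[f]\in K^{\aleph_1}$. We must show that $[f]\in K^{\aleph_1+1}$.

A \emph{chain} is a finite sequence $(y_0,\dots,y_n)$ in $R$ with $y_0=f$ and $[y_j]=(j+1)[y_{j+1}]$ for $j<n$. Its \emph{type} is the sequence $(k_0,\dots,k_{n-1})$ of commutator lengths in $P$ given by
$$k_j=\cl\big(y_jy_{j+1}^{-(j+1)}\big).$$
For $\alpha<\aleph_1$, let $T_\alpha$ be the set of types of those chains, of any length, whose last term has its class in $K^\alpha$. The sets $T_\alpha$ decrease with $\alpha$, and there are only countably many finite sequences of natural numbers. Hence $T_\beta=T_{\beta+1}$ for some $\beta<\aleph_1$.

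The chain $(f)$ shows that $T_\beta$ contains the empty sequence. Moreover, every member of $T_\beta$ can be extended by one term within $T_\beta$. Indeed, it lies in $T_{\beta+1}$, so it is the type of a chain $(y_0,\dots,y_n)$ with
$$[y_n]\in K^{\beta+1}\subseteq(n+1)K^\beta,$$
and this chain can be continued by a term $y_{n+1}$ with $[y_{n+1}]\in K^\beta$. So there is an infinite sequence $(k_0,k_1,\dots)$ all of whose finite initial segments are types of chains.

For each $i\in\NN$ choose a chain $(y_{i,0},\dots,y_{i,i})$ of type $(k_0,\dots,k_{i-1})$. Define $z_0,z_1,\ldots\in R$ by using the $i$th chain in the $i$th coordinate:
$$z_j(i)=\begin{cases}y_{i,j}(i)&\text{if }i\geq j,\\ e&\text{if }i<j.\end{cases}$$
Then $z_0=f$. Fix $j$. For $i>j$, the $i$th coordinate of $z_jz_{j+1}^{-(j+1)}$ equals that of $y_{i,j}\,y_{i,j+1}^{-(j+1)}$, so its commutator length is at most $k_j$. The finitely many coordinates with $i\leq j$ lie in the groups $\C(H_i)$, so they have finite commutator length too. By \eqref{e:bounded}, $z_jz_{j+1}^{-(j+1)}\in\C(P)$. Thus $[z_j]=(j+1)[z_{j+1}]$ for all $j$, and Lemma \ref{l:Q}(2) gives $[f]=[z_0]\in K^{\aleph_1+1}$.
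\end{proof}

\end{document}
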